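\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\mi}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\Perv}{\mathrm{P}}
\newcommand{\Cocar}{\mathrm{X}_{\ast}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Rmod}{R\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

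\begin{document}

\title[Highest weight structure of perverse monodromic sheaves]{A short proof that perverse monodromic sheaves form a highest weight category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a complex torus $T$ act on a variety with strata of the form $T\times\A^n$. Gouttard proved that the modular perverse sheaves with a given scalar monodromy form a highest weight category. We give a short proof, valid over any field, in which two infinitesimal thickenings of the standard objects replace the equivariant derived categories.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $T$ be a complex algebraic torus and $X=\bigsqcup_{\alpha\in\Lambda}X_\alpha$ a stratified $T$-variety in which each stratum is equivariantly isomorphic to $T\times\A^{n_\alpha}$. Let $\bk$ be a field. Through Verdier's monodromy \cite[\S 5]{Ve}, the group algebra $R=\bk[\Cocar(T)]$ of the cocharacter lattice acts on every object of the category $\Perv_\Lambda(X,\bk)$ of perverse sheaves constructible along the strata. A $\bk$-point $t$ of the dual torus determines a maximal ideal $\mi\subset R$, and the perverse sheaves killed by $\mi$ form an abelian category
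$$\cC=\Perv_\Lambda(X,\bk)_{[\underline t]}.$$
The main theorem of Gouttard's paper \cite[Theorem 5.2]{Go} says that, when $\bk$ is the algebraic closure of a finite field, $\cC$ is a highest weight category with weight poset $\Lambda$. We give a new proof of this result (Theorem \ref{main}). It applies to every field $\bk$ and to every $t$, of finite order or not.

\subsection{Motivation}
For trivial $T$ the theorem is classical, see \cite[\S\S 3.2--3.3]{BGS}. The delicate axiom is the vanishing of $\Ext^2(\Delta_\alpha,\nabla_\beta)$ between standard and costandard objects. In the heart of a $t$-structure this group embeds in $\Hom(\Delta_\alpha,\nabla_\beta[2])$, which is zero by adjunction. For general $T$ both halves of this argument break down. The category $\cC$ is not closed under extensions in $D^b_\Lambda(X,\bk)$, and $\Hom(\Delta_\alpha,\nabla_\alpha[2])\cong H^2(T,\bk)$ is nonzero once $\dim T\geq2$.

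Gouttard restores the argument by changing the triangulated category. Adapting a construction of Lusztig and Yun \cite{LY}, he takes a direct summand of the equivariant derived category for a finite cover of $T$ \cite[\S 3]{Go}. He identifies its heart with $\cC$ by a descent argument \cite[\S 4]{Go}, and then follows \cite{BGS}. Sandvik \cite[Appendix A]{Sa} has since constructed twisted equivariant categories without finite covers, using $\infty$-categories. Bodzenta and Bondal \cite[Theorem 3.4]{BB} have given a criterion for a heart to be highest weight in terms of exceptional sequences, and with it a short proof of the classical case. To apply these results to $\cC$ one must still construct an auxiliary triangulated category and identify its heart with $\cC$, since the $\Delta_\alpha$ are not exceptional in $D^b_\Lambda(X,\bk)$.

The proof below needs neither step. Once the monodromy is defined, it uses only ordinary constructible complexes on $X$ and its strata. No result of \cite{Go} is used.

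\subsection{Monodromy}
Section \ref{sec:mon} lists the standard facts that we assume and proves the properties of monodromy that we need. We define the monodromy by means of the universal cover of $T$, a known point of view (see for instance \cite[\S 2.1]{Ta}), and check that this agrees with the definition in \cite{Ve,Go}.

\subsection{Thickened standard objects}
Section \ref{sec:thick} contains the two lemmas on which the proof rests. Let $\Delta_\alpha^{(n)}$ be the extension by zero of the perverse local system on $X_\alpha$ attached to $R/\mi^n$, so that $\Delta_\alpha^{(1)}=\Delta_\alpha$. We show that pulling back to $\Delta^{(2)}_\alpha$ kills $\Hom(\Delta_\alpha,\nabla_\beta[2])$. We then show that an extension of $\Delta^{(2)}_\alpha$ by an object of $\cC$, once pulled back to $\Delta^{(3)}_\alpha$, stays exact modulo $\mi$.

The objects $\Delta_\alpha^{(n)}$ are not new. They are the finite stages of the free-monodromic standard objects of Bezrukavnikov and Yun \cite[Appendix A]{BY}, see also \cite{BR1}. Flatness over the monodromy ring is exploited for such objects in \cite{BR2}, and for their uncompleted versions in \cite{Ta}. Our second lemma is a finite-dimensional substitute for this flatness, and our use of it is modelled on the change of rings theorems for $\Ext$ that go back to Rees \cite{Re}.

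\subsection{Highest weight structure}
In section \ref{sec:hw} we combine the two lemmas to show that every $2$-extension of $\Delta_\alpha$ by $\nabla_\beta$ in $\cC$ is trivial. This direct argument is the contribution of the present paper. The other axioms are checked by adjunction, as in \cite{BGS}. We do not reprove the comparison with the Lusztig--Yun category \cite[Proposition 4.10 and Corollary 5.3]{Go}, which is of independent interest but is no longer needed for the theorem.

\section{The monodromic category}\label{sec:mon}

\subsection{Preliminaries}\label{ss:prelim}
Throughout, $\bk$ is a field, sheaves are taken in the classical topology, and sheaf functors are derived. We fix a (separated) complex $T$-variety $X$ with a finite algebraic stratification $(X_\alpha)_{\alpha\in\Lambda}$ in the sense of \cite[Definition 3.2.23]{CG}. Each $X_\alpha$ is assumed $T$-stable and isomorphic to $T\times\A^{n_\alpha}$, with $T$ acting by multiplication on the first factor. We write $j_\alpha:X_\alpha\hookrightarrow X$ for the inclusion, and $\beta\leq\alpha$ when $X_\beta\subseteq\overline{X_\alpha}$.

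Let $Y$ be either $X$ or a stratum. We write $D(Y)$ for the bounded derived category of complexes on $Y$ that are constructible along the strata, and $\Perv(Y)$ for the heart of its perverse $t$-structure. Thus $\Perv(X_\alpha)$ consists of the local systems of finite rank shifted by $\dim X_\alpha$. Besides the usual adjunctions, we use the following standard facts.

\begin{enumerate}
\item[(F1)] The morphism $j_\alpha$ is affine, since $X_\alpha$ is affine and $X$ is separated. Hence $j_{\alpha!}$ and $j_{\alpha*}$ give exact functors $\Perv(X_\alpha)\to\Perv(X)$ (\cite[Corollaire 4.1.3]{BBD}, \cite[\S 3.5]{Ac}).
\item[(F2)] The category $\Perv(X)$ has finite length and finite-dimensional $\Hom$ spaces. Its simple objects are the images of the maps $j_{\alpha!}\sL\to j_{\alpha*}\sL$, for $\alpha\in\Lambda$ and $\sL\in\Perv(X_\alpha)$ simple (\cite[\S 1.4 and Th\'eor\`eme 4.3.1]{BBD}, \cite[Chapter 3]{Ac}).
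\item[(F3)] Let $\ft$ be a finite-dimensional complex vector space and $p:\ft\times Y\to Y$ the projection. Then $p^*$ is an equivalence from the bounded derived category of sheaves on $Y$ to the full subcategory of bounded complexes on $\ft\times Y$ whose cohomology sheaves are locally constant on the fibres of $p$ \cite[Proposition 2.7.8]{KS}. Restriction to $\{0\}\times Y$ is therefore a quasi-inverse.
\end{enumerate}

\subsection{Definition of the monodromy}
Set $R=\bk[\Cocar(T)]$, with basis $(e^\lambda)_{\lambda\in\Cocar(T)}$, and let $\Rmod$ be the category of $R$-modules of finite dimension over $\bk$. Let $\ft=\Cocar(T)\otimes_\Z\C$. The homomorphism $\exp:\ft\to T$, $\lambda\otimes z\mapsto\lambda(e^{2i\pi z})$, has kernel $\Cocar(T)$. Consider the map
$$a:\ft\times Y\to Y,\qquad (v,y)\mapsto\exp(v)\cdot y .$$
Let $F\in D(Y)$. Every $T$-orbit lies in a stratum, so $a^*F$ belongs to the subcategory described in (F3). Hence there is a unique morphism
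$$\theta_F:p^*F\to a^*F$$
that restricts to $\id_F$ on $\{0\}\times Y$.

\begin{defn}
The \emph{monodromy} of $F$ along $\lambda\in\Cocar(T)$ is the restriction $\varphi_F^\lambda\in\End(F)$ of $\theta_F$ to $\{\lambda\}\times Y$.
\end{defn}

\begin{rk}
In \cite[\S 2.4]{Go}, following Verdier, one chooses $n\geq1$ and a morphism $\iota:\pr_2^*F\to a(n)^*F$ on $T\times Y$ that is the identity on $\{1\}\times Y$, where $a(n)(z,y)=z^n\cdot y$. The monodromy along $\lambda$ is then the restriction of $\iota$ to $\{\lambda(e^{2i\pi/n})\}\times Y$. By uniqueness, the pullback of $\iota$ along $(v,y)\mapsto(\exp(v/n),y)$ is $\theta_F$. Taking $v=\lambda$ shows that the two definitions agree.
\end{rk}

\begin{lem}\label{lem:mon}
\leavevmode
\begin{enumerate}
\item The rule $e^\lambda\mapsto\varphi^\lambda_F$ defines an action of $R$ on each $F\in D(Y)$, and these actions commute with all morphisms. In other words, $D(Y)$ is an $R$-linear category.
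\item The functors $j_\alpha^*$, $j_{\alpha!}$ and $j_{\alpha*}$ are $R$-linear.
\item There is an $R$-linear equivalence $\sL_\alpha:\Rmod\to\Perv(X_\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (F3), two morphisms $p^*F\to a^*G$ are equal as soon as they agree on $\{0\}\times Y$. For $f:F\to G$, and for $\tau_\mu$ the translation of $\ft\times Y$ by $\mu\in\Cocar(T)$, this gives
$$\theta_G\circ p^*f=a^*f\circ\theta_F\qquad\text{and}\qquad\tau_\mu^*\theta_F=\theta_F\circ p^*\varphi_F^\mu .$$
Restricting to $\{\lambda\}\times Y$ yields $\varphi_G^\lambda f=f\varphi_F^\lambda$ and $\varphi_F^{\lambda+\mu}=\varphi_F^\lambda\varphi_F^\mu$. Also $\varphi^0_F=\id_F$.

(2) By uniqueness, the formation of $\theta_F$ commutes with shifts and with restriction to a stratum. So $j_\alpha^*$ is $R$-linear. For $F\in D(X_\alpha)$, it follows that $j_{\alpha!}\varphi^\lambda_F$ and $\varphi^\lambda_{j_{\alpha!}F}$ have the same restriction to $X_\alpha$. They are equal because restriction $\End(j_{\alpha!}F)\to\End(F)$ is bijective. The same argument applies to $j_{\alpha*}$.

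(3) Let $F$ be a local system on $X_\alpha$ and let $y\in X_\alpha$. Over $\ft\times\{y\}$, the map $\theta_F$ is the trivialization of $a^*F$ that is the identity at $0$. So $\varphi_F^\lambda$ acts on $F_y$ by parallel transport along the loop $s\mapsto\exp(s\lambda)\cdot y$, $s\in[0,1]$. These loops identify $\Cocar(T)$ with $\pi_1(X_\alpha,y)$. The usual equivalence between representations of $\pi_1(X_\alpha,y)$ and local systems, followed by the shift $[\dim X_\alpha]$, is therefore $R$-linear.
\end{proof}

\subsection{Standard, costandard and simple objects}\label{ss:std}
By (F1) and Lemma \ref{lem:mon}, the formulas
$$\Delta_\alpha(V)=j_{\alpha!}\sL_\alpha(V),\qquad\nabla_\alpha(V)=j_{\alpha*}\sL_\alpha(V)$$
define exact $R$-linear functors $\Rmod\to\Perv(X)$. Let $\IC_\alpha(V)$ be the image of the natural map $\Delta_\alpha(V)\to\nabla_\alpha(V)$.

Fix a $\bk$-point $t$ of the dual torus, that is, a homomorphism $\Cocar(T)\to\bk^\times$, written $\lambda\mapsto\lambda(t)$. Let $\mi\subset R$ be the ideal generated by the elements $e^\lambda-\lambda(t)$, so that $R/\mi=\bk$. We define
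$$\cC=\Perv_\Lambda(X,\bk)_{[\underline t]}$$
to be the full subcategory of $\Perv(X)$ whose objects are killed by $\mi$. It is closed under subobjects, quotients and finite direct sums. So it is abelian of finite length, and its inclusion in $\Perv(X)$ is exact. It contains the objects and maps
\begin{equation}\label{eq:std}
\Delta_\alpha\twoheadrightarrow\IC_\alpha\hookrightarrow\nabla_\alpha
\end{equation}
obtained by taking $V=R/\mi$. If $V$ is simple and $\IC_\alpha(V)\in\cC$, restriction to $X_\alpha$ shows that $\mi V=0$, so $V\cong R/\mi$. By (F2), the $\IC_\alpha$ for $\alpha\in\Lambda$ thus represent the isomorphism classes of simple objects of $\cC$.

\section{Thickened standard objects}\label{sec:thick}

For $n\geq1$ put $\Delta_\alpha^{(n)}=\Delta_\alpha(R/\mi^n)$. The quotient maps of modules give morphisms in $\Perv(X)$
$$\Delta_\alpha^{(3)}\longrightarrow\Delta_\alpha^{(2)}\overset{q}{\longrightarrow}\Delta_\alpha .$$

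\subsection{Morphisms of degree two}

\begin{lem}\label{lem:kill}
For all $\alpha,\beta\in\Lambda$ and every morphism $c:\Delta_\alpha\to\nabla_\beta[2]$ in $D(X)$, we have $c\circ q=0$.
\end{lem}

\begin{proof}
If $\alpha\neq\beta$, then $j_\beta^*\Delta_\alpha=0$, so $c=0$ by adjunction. Suppose that $\alpha=\beta$, and set $\sL=\sL_\alpha(R/\mi)$. By adjunction, we must show that every morphism $\sL\to\sL[2]$ has zero composite with $\sL_\alpha(R/\mi^2)\to\sL$. As $\sL$ has rank one, we have an isomorphism of graded algebras
$$\bigoplus_i\Hom(\sL,\sL[i])\cong H^\bullet(X_\alpha,\bk)\cong H^\bullet(T,\bk).$$
This algebra is generated in degree one, so it suffices to prove the same assertion for morphisms $\sL\to\sL[1]$. Such a morphism is the class of an extension of $R$-modules $0\to R/\mi\to W\to R/\mi\to0$. Since $\mi^2W=0$, the map $R/\mi^2\to R/\mi$ lifts to $W$. The pullback of the extension along this map therefore splits.
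\end{proof}

\subsection{Reduction modulo $\mi$}
Choose a resolution $\cdots\to R^{b_2}\to R^{b_1}\to R$ of $R/\mi$ by free modules of finite rank, for example a Koszul complex. For $F\in\Perv(X)$, the same matrices define a complex
$$\cdots\to F^{\oplus b_2}\to F^{\oplus b_1}\to F$$
in $\Perv(X)$, whose homology objects we denote by $\Tor_i(F)$. In particular $\Tor_0(F)=F/\mi F$ is the largest quotient of $F$ that lies in $\cC$. The complex is an exact functor of $F$, so a short exact sequence gives a natural long exact sequence of the $\Tor_i$. Since the functor $\Delta_\alpha(-)$ is exact and $R$-linear, we have
\begin{equation}\label{eq:tor}
\Tor_i(\Delta_\alpha(V))\cong\Delta_\alpha\big(\Tor_i^R(R/\mi,V)\big),
\end{equation}
naturally in $V\in\Rmod$. For $i=0$, this shows that $\Delta_\alpha^{(n)}\to\Delta_\alpha$ identifies $\Delta_\alpha^{(n)}/\mi\Delta_\alpha^{(n)}$ with $\Delta_\alpha$.

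\begin{lem}\label{lem:reduce}
Let $0\to N\to Z_2\to\Delta_\alpha^{(2)}\to0$ be an exact sequence in $\Perv(X)$ with $N\in\cC$, and let $0\to N\to Z_3\to\Delta_\alpha^{(3)}\to0$ be its pullback. Then the sequence
$$0\to N\to Z_3/\mi Z_3\to\Delta_\alpha\to0$$
is exact.
\end{lem}

\begin{proof}
As $\mi N=0$, the long exact sequence of the pullback ends with
$$\Tor_1(\Delta_\alpha^{(3)})\overset{\partial}{\longrightarrow}N\to Z_3/\mi Z_3\to\Delta_\alpha\to0 .$$
By naturality, $\partial$ factors through $\Tor_1(\Delta_\alpha^{(3)})\to\Tor_1(\Delta_\alpha^{(2)})$. The sequence $0\to\mi^n\to R\to R/\mi^n\to0$ gives $\Tor_1^R(R/\mi,R/\mi^n)=\mi^n/\mi^{n+1}$. So by \eqref{eq:tor} this morphism is obtained by applying $\Delta_\alpha(-)$ to the map
$$\mi^3/\mi^4\longrightarrow\mi^2/\mi^3$$
induced by the inclusion $\mi^3\subseteq\mi^2$. That map is zero, hence $\partial=0$.
\end{proof}

\section{Highest weight structure}\label{sec:hw}

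\subsection{Highest weight categories}
We use the same axioms as \cite[Definition 5.1]{Go}; they come from \cite[\S 3.2]{BGS} and \cite[\S 7]{Ri}. Let $\cA$ be a $\bk$-linear abelian category of finite length with finite-dimensional $\Hom$ spaces, whose simple objects $L_\alpha$ are indexed by a poset $\Lambda$. For $I\subseteq\Lambda$, write $\cA_I$ for the full subcategory of objects with all composition factors indexed by $I$. An \emph{ideal} of $\Lambda$ is a downward closed subset.

\begin{defn}\label{def:hw}
The category $\cA$, equipped with morphisms $\Delta_\alpha\to L_\alpha\to\nabla_\alpha$ for $\alpha\in\Lambda$, is a \emph{highest weight category} if for all $\alpha,\beta\in\Lambda$:
\begin{enumerate}
\item only finitely many elements of $\Lambda$ are below $\alpha$;
\item $\End(L_\alpha)=\bk$;
\item if $\alpha$ is maximal in an ideal $I$, then in $\cA_I$ the map $\Delta_\alpha\to L_\alpha$ is a projective cover and the map $L_\alpha\to\nabla_\alpha$ is an injective hull;
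\item $\ker(\Delta_\alpha\to L_\alpha)$ and $\operatorname{coker}(L_\alpha\to\nabla_\alpha)$ lie in $\cA_{\{\gamma\,\mid\,\gamma<\alpha\}}$;
\item $\Ext^2_{\cA}(\Delta_\alpha,\nabla_\beta)=0$.
\end{enumerate}
\end{defn}

Here $\Ext_\cA$ denotes the Yoneda extension groups of $\cA$.

\subsection{Vanishing of $\Ext^2$}

\begin{prop}\label{prop:ext}
For all $\alpha,\beta\in\Lambda$ we have $\Ext^2_{\cC}(\Delta_\alpha,\nabla_\beta)=0$.
\end{prop}

\begin{proof}
Every element of this group is the Yoneda product $[N]\cdot[E]$ of two short exact sequences in $\cC$,
$$0\to\nabla_\beta\to N\overset{f}{\longrightarrow}M\to0\qquad\text{and}\qquad0\to M\to E\to\Delta_\alpha\to0 .$$
Let $\eta:M\to\nabla_\beta[1]$ and $\xi:\Delta_\alpha\to M[1]$ be their connecting morphisms in $D(X)$. Lemma \ref{lem:kill} gives $\eta[1]\circ\xi\circ q=0$. Hence there is a morphism $\zeta:\Delta_\alpha^{(2)}\to N[1]$ such that
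$$f[1]\circ\zeta=\xi\circ q .$$
Complete $\zeta$ to a distinguished triangle $N\to Z_2\to\Delta_\alpha^{(2)}\to N[1]$. Then $Z_2$ is perverse, and the equality above extends to a morphism of triangles. This gives the two lower rows of the following commutative diagram in $\Perv(X)$, with exact rows. The top row is obtained by pullback.
$$\xymatrix@R=0.55cm{
0\ar[r]&N\ar[r]\ar@{=}[d]&Z_3\ar[r]\ar[d]&\Delta_\alpha^{(3)}\ar[r]\ar[d]&0\\
0\ar[r]&N\ar[r]\ar[d]_{f}&Z_2\ar[r]\ar[d]&\Delta_\alpha^{(2)}\ar[r]\ar[d]^{q}&0\\
0\ar[r]&M\ar[r]&E\ar[r]&\Delta_\alpha\ar[r]&0
}$$
Now reduce the top and bottom rows modulo $\mi$, and put $Z=Z_3/\mi Z_3$. The bottom row does not change, and the top row stays exact by Lemma \ref{lem:reduce}. We obtain a morphism of short exact sequences in $\cC$:
$$\xymatrix@R=0.55cm{
0\ar[r]&N\ar[r]\ar[d]_{f}&Z\ar[r]\ar[d]&\Delta_\alpha\ar[r]\ar@{=}[d]&0\\
0\ar[r]&M\ar[r]&E\ar[r]&\Delta_\alpha\ar[r]&0.
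}$$
Thus $[E]=f_*[Z]$ in $\Ext^1_\cC(\Delta_\alpha,M)$, and $[N]\cdot[E]=(f^*[N])\cdot[Z]$. This is zero, because an extension splits when pulled back along its own projection.
\end{proof}

\subsection{The theorem}

\begin{thm}\label{main}
Let $\bk$ be any field, let $X$ be as in \S\ref{ss:prelim}, and let $t$ be a $\bk$-point of the dual torus of $T$. Then $\cC=\Perv_\Lambda(X,\bk)_{[\underline t]}$, equipped with the morphisms \eqref{eq:std}, is a highest weight category with weight poset $(\Lambda,\leq)$.
\end{thm}

\begin{proof}
By (F2) and \S\ref{ss:std}, the category $\cC$ is abelian of finite length, with finite-dimensional $\Hom$ spaces and simple objects $\IC_\alpha$. We check the conditions of Definition \ref{def:hw}. Condition (1) holds because $\Lambda$ is finite. Condition (2) holds because \eqref{eq:std} embeds $\End(\IC_\alpha)$ in $\Hom(\Delta_\alpha,\nabla_\alpha)=\bk$.

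For (3), let $\alpha$ be maximal in an ideal $I$. The subset $X_I=\bigcup_{\gamma\in I}X_\gamma$ is closed in $X$, and $X_\alpha$ is open in $X_I$. Restriction to $X\smallsetminus X_I$ is exact, and it kills $\IC_\gamma$ exactly when $\gamma\in I$. So $\cC_I$ consists of the objects of $\cC$ supported on $X_I$, and it contains $\Delta_\alpha$ and $\nabla_\alpha$. On $\cC_I$ we have $j_\alpha^!=j_\alpha^*$, and this is an exact functor to $\Perv(X_\alpha)$. By Lemma \ref{lem:mon} we can write $j_\alpha^*F\cong\sL_\alpha(V_F)$, where $F\mapsto V_F$ is an exact functor from $\cC_I$ to vector spaces over $R/\mi=\bk$. Adjunction gives
$$\Hom(\Delta_\alpha,F)\cong V_F,\qquad\Hom(F,\nabla_\alpha)\cong\Hom_\bk(V_F,\bk).$$
Therefore $\Delta_\alpha$ is projective and $\nabla_\alpha$ is injective in $\cC_I$. Both have endomorphism ring $\bk$, so they are indecomposable. They are thus the projective cover and the injective hull of $\IC_\alpha$.

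For (4), take $I=\{\gamma\mid\gamma\leq\alpha\}$. The exact functor $F\mapsto V_F$ sends both maps in \eqref{eq:std} to isomorphisms, and it does not kill $\IC_\alpha$. So the kernel of the first map and the cokernel of the second are objects of $\cC_I$ with no composition factor $\IC_\alpha$.

Finally, (5) is Proposition \ref{prop:ext}.
\end{proof}

\end{document}
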